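\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\B}{\mathsf B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\m}{\overline m}
\newcommand{\dd}{\overline d}
\newcommand{\lcm}{\operatorname{lcm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Combinatorial classification of quantum lens spaces\\ with weights not coprime to the order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jensen, Klausen and Rasmussen found the least dimension in which the $C^*$-algebra of a quantum lens space of order $r$ depends on its weights, assuming that every weight is coprime to $r$. We let the weights have common factors with $r$, and decide in every dimension whether the algebra depends on anything beyond these factors. The answer is complete for free actions and for algebras whose gauge-invariant ideals are linearly ordered, provided that $4\nmid r$ or that all weights are odd. We also classify the quotients by free actions of squarefree order up to a sharp bound on the dimension, and all quantum lens spaces of prime order.
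\end{abstract}

\section{Introduction}

The quantum lens space $C(L_q(r;\m))$ with weights $\m=(m_1,\dots,m_n)$ is the fixed point algebra of the action $z_j\mapsto e^{2\pi i m_j/r}z_j$ of $\Z/r$ on the quantum sphere $C(S_q^{2n-1})$, where $0<q<1$. Hong and Szyma\'nski \cite{HS} showed that it is a graph algebra when the weights are units modulo $r$. This was extended to arbitrary weights by Brzezi\'nski and Szyma\'nski \cite{BS}, with a correction by Gotfredsen and Zegers \cite{GZ}.

Eilers, Restorff, Ruiz and S\o rensen \cite{ERRS1,ERRS2} turned the isomorphism problem for these algebras into a problem about integer matrices. Building on this, Jensen, Klausen and Rasmussen \cite{JKR} proved that all vectors of $n$ units give the same algebra if and only if $n\le p$ for every odd prime $p\mid r$, and $n\le5$ in case $4\mid r$. For weights that are not units, the closest earlier work is \cite{GZ}, which treats $n\le4$ with exactly one such weight. The finer problem of equivariant isomorphism is studied in \cite{EZ}.

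Here we allow any dimension and any number of non-units. Put $d_i=\gcd(m_i,r)$, call $\dd=(d_1,\dots,d_n)$ the \emph{type} of $\m$, and let $\varphi_r(\dd)$ be the number of isomorphism classes of quantum lens spaces of this type. For a prime $p$, let $k$ and $b_i$ be the exponents of $p$ in $r$ and $d_i$, and let $b=\max_ib_i$. Suppose that $4\nmid r$ or that all $d_i$ are odd. Our main result, Theorem \ref{main}, says that in the following two families $\varphi_r(\dd)=1$ exactly when $n\le 5$ in case $4\mid r$, and the stated condition holds at every odd prime $p\mid r$.
\begin{itemize}
\item \emph{Free actions}, that is, $d_1=1$ and $d_2,\dots,d_n$ arbitrary. At most one of $b_2,\dots,b_{n-1}$ is smaller than $b$, and either $b=k$ or
\[p^{b_1}+\dots+p^{b_n}\le p^{b+1}.\]
\item \emph{Linearly ordered gauge-invariant ideals}, that is, $d_n\mid d_{n-1}\mid\dots\mid d_1$. For every $i$ with $b_i<k$,
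\[p^{b_{i+1}}+\dots+p^{b_n}\le(p-1)p^{b_i}.\]
\end{itemize}
For $\dd=(1,\dots,1)$ both statements reduce to the theorem of \cite{JKR}. The first criterion also settles the corresponding question for the crossed products $C(S_q^{2n-1})\rtimes\Z/r$, with no condition on $d_1$.

Section 2 sets up the matrices and expresses them through multiplication by $1-t^r$ on a truncated polynomial ring. This is a version, ideal by ideal, of the Gysin sequence computation of $K$-theory in \cite{ABL,A}. Section 3 deals with the odd primes. It also gives a complete invariant for free actions of squarefree order, valid up to a sharp bound on $n$ (Theorem \ref{classification}). Section 4 treats the prime $2$ when $4\mid r$, and Section 5 the second family. Section 6 collects the results, classifies all quantum lens spaces of prime order, and lists the cases left open.

\section{Preliminaries}

\subsection{Number theoretical notation}

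Throughout, $n\ge2$ and $D=\lcm(d_1,\dots,d_n)$. An index $i$ is \emph{inner} if $1<i<n$. Once a prime $p$ is fixed, we write
\[k=v_p(r),\qquad b_i=v_p(d_i),\qquad b=v_p(D),\qquad w_p=\sum_{i=1}^np^{b_i},\]
and call $i$ \emph{low} if $b_i<b$. Primed symbols refer to a second weight vector $\m'$.

\subsection{The graph}

We use the auxiliary graph of \cite{JKR}, now with arbitrary weights.

\begin{definition}
The graph $\mathsf N$ has vertices $(i,g)$ with $1\le i\le n$ and $g\in\Z/r$, and edges $(i,g)\to(i,g+m_i)$ and, for $i<n$, $(i,g)\to(i+1,g)$. The vertices $(i,c)$ with $0\le c<d_i$ are its \emph{base vertices}.
\end{definition}

Every cycle contains exactly one base vertex. The cycles thus form the set $P=\{(i,c):c\in\Z/d_i\}$, and we call $i$ the \emph{level} of $(i,c)$. The existence of paths orders $P$:
\[(j,c')\le(i,c)\iff i\le j\ \text{ and }\ c\equiv c'\pmod{\gcd(d_i,\dots,d_j)}.\]
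Every maximal chain meets each level once, so order isomorphisms preserve levels. Let $P^0=\{u:u\le(1,0)\}$. Then $P^0=P$ if and only if $d_1=1$, and $P^0$ is a chain if and only if $d_n\mid\dots\mid d_1$.

For a down-set $W\subseteq P$, let $\Gamma(W)$ be the free abelian group on $W$. We write $\Gamma(v)$ and $\Gamma(<v)$ when $W$ is $\{u\le v\}$ or $\{u<v\}$. Let $\cI$ be the ring of endomorphisms of $\Gamma(P)$ that preserve every $\Gamma(v)$, and $\cJ$ the ideal of those that map every $\Gamma(v)$ into $\Gamma(<v)$. Elements of $1+\cJ$ are called \emph{unipotent}. The projections onto level $i$ and onto the levels less than $i$ are denoted by $\Pi_i$ and $\Pi_{<i}$. The same notation is used with coefficients in $\Zp$.

\begin{definition}
The matrix $\B=\B_{(r;\m)}\in\cJ$ is defined as follows. For $u<v$, the coefficient of $u$ in $\B v$ is the number of paths in $\mathsf N$ from the base vertex of $v$ to that of $u$ with no base vertex in between.
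\end{definition}

If $v$ has level $i$ and covers $u$, this \emph{covering entry} is
\begin{equation}\label{cover}
r/\lcm(d_i,d_{i+1}).
\end{equation}
For a down-set $W$, let $K(W)$ be the abelian group with a generator $[i,g]$ for each vertex on a cycle in $W$, and relations
\begin{equation}\label{rel}
[i,g]=[i,g+m_i]+[i+1,g],\qquad\text{where }[n+1,g]=0.
\end{equation}
Eliminating the generators that are not base vertices gives $K(W)=\Gamma(W)/\B\Gamma(W)$. If $v=(i,c)$ and $W$ contains all $u<v$, then $\B v$ represents the element
\[\rho_v=\sum_{g\equiv c\ (\mathrm{mod}\ d_i)}[i+1,g]\]
of $K(W)$.

\subsection{Equivalence classes}

\begin{definition}
For $B,B'\in\cJ$ we write $B\sim B'$ if $VB=B'U$ for some unipotent $U$ and $V$. We write $B\sim_pB'$ if this holds with coefficients in $\Zp$.
\end{definition}

The equation $VB=B'U$ is a system of linear equations in the off-diagonal entries of $U$ and $V$. Hence $B\sim B'$ if and only if $B\sim_pB'$ for all primes $p$. The next lemma lets us forget about $U$.

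\begin{lemma}\label{lattice}
Let $B,B'\in\cJ$ have the same nonzero covering entries. If $V$ is unipotent and $VBv\in B'\Gamma(v)$ for all $v$, then $B\sim B'$. The same holds over $\Zp$.
\end{lemma}
\begin{proof}
Write $VBv=B'Uv$ with $U\in\cI$, taking $Uv=v$ when $v$ is minimal. If $v$ covers $u$, comparing the coefficients of $u$ shows that $v$ has coefficient $1$ in $Uv$.
\end{proof}

We use the following classification theorem; see \cite[Theorem 7.1]{ERRS1}, \cite[Section 14]{ERRS2} and \cite[Section 2]{GZ}.

\begin{theorem}[Eilers, Restorff, Ruiz and S\o rensen]\label{errs}
Let two finite graphs have exactly one loop at each vertex and no other cycles. Order their vertices by the existence of paths, and let $B,B'$ be their transposed adjacency matrices with the loops removed. The two graph algebras are stably isomorphic if and only if $B\sim\sigma^{-1}B'\sigma$ for some order isomorphism $\sigma$. Moreover, stably isomorphic quantum lens spaces are isomorphic.
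\end{theorem}

We call $\m$ and $\m'$ \emph{equivalent} if $\B\sim\sigma^{-1}\B'\sigma$ for some order isomorphism $\sigma\colon P\to P'$. For unit weights $\sigma$ is unique, but in general it has to be taken into account.

\begin{proposition}\label{dictionary}
The crossed products $C(S_q^{2n-1})\rtimes\Z/r$ defined by $\m$ and $\m'$ are stably isomorphic if and only if $\m$ and $\m'$ are equivalent. The quantum lens spaces are isomorphic if and only if the same condition holds with $P,P'$ replaced by $P^0,P'^0$.
\end{proposition}
\begin{proof}
The crossed product is the algebra of a skew product graph \cite{KP}. After relabelling, this graph has the vertices of $\mathsf N$ and the edges $(i,g)\to(j,g+m_j)$ for $j\ge i$. It has the same ordered set of cycles as $\mathsf N$. The lens space is a full corner in the algebra of the part lying over $P^0$; see \cite[Theorem 4.6]{C} and \cite[Section 3]{GZ}.

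Collapsing all vertices except the base vertices preserves the stable isomorphism class \cite[Theorem 5.2]{S}. It yields a graph as in Theorem \ref{errs}, whose matrix $B_1$ has the covering entries \eqref{cover}. Over every down-set, the relations $[i,g]=\sum_{j\ge i}[j,g+m_j]$ of the skew product are equivalent to \eqref{rel}. So $B_1\Gamma(v)=\B\Gamma(v)$ for all $v$, and $B_1\sim\B$ by Lemma \ref{lattice}.
\end{proof}

In particular, for $d_1=1$ equivalence of weights is isomorphism of lens spaces. This is the case in which the corner is full, that is, in which the action is free.

\subsection{Invariants}

The first two parts of the next lemma appear in \cite{JKR} for unit weights.

\begin{lemma}\label{basic}
\begin{enumerate}
\item For a given type, $\B$ does not depend on $m_1$ or $m_n$.
\item If $a$ is a unit modulo $r$, then $\m$ and $a\m$ are equivalent and define the same lens space.
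\item An equivalence between $\m$ and $\m'$ restricts to one between $(m_i,\dots,m_j)$ and $(m_i',\dots,m_j')$.
\item Replacing each vector $\m$ by its \emph{reversal} $(-m_n,\dots,-m_1)$ preserves $\sim$, $\sim_p$ and equivalence, with the same $\sigma$.
\item Equivalent weight vectors have the same type.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A path from a base vertex at level $1$ reaches each vertex of its cycle in exactly one way. A path arriving at level $n$ has exactly one continuation to a base vertex. (2) The two actions differ by an automorphism of $\Z/r$. (3) Take the blocks on the levels $i,\dots,j$. (4) Reversal turns all edges of $\mathsf N$ around and so transposes $\B$. (5) Level $i$ has $d_i$ elements.
\end{proof}

\subsection{A polynomial model}

Fix a prime $p$. Choose representatives $m_i=d_i\nu_i$ with $\nu_i$ positive and prime to $pr$, and put
\[S=\Zp[t]\Big/\Big(\prod_{i=1}^n(1-t^{d_i})\Big),\qquad x_i=1-t^{m_i}=(1-t^{d_i})\epsilon_i,\]
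where $\epsilon_i=1+t^{d_i}+\dots+t^{(\nu_i-1)d_i}$. The polynomial $\epsilon_i$ vanishes at no $r$th root of unity in $\overline{\mathbb F}_p$. It is therefore a unit of $S$, and by the Cayley--Hamilton theorem its inverse is a polynomial in $t^{d_i}$.

Let $S_i=x_1\cdots x_{i-1}S$ and $\langle i,g\rangle=t^gx_1\cdots x_{i-1}$ for $g\in\Z$. Then
\[S_i/S_{j+1}\cong\Zp[t]\Big/\Big(\prod_{h=i}^j(1-t^{d_h})\Big).\]
So the elements $\langle i,c\rangle$ with $0\le c<d_i$ form a basis of $S$, and we use it to identify $S$ with $\Gamma(P)\otimes\Zp$. Let $Y_E$ denote multiplication by $1-t^E$.

\begin{lemma}\label{model}
Let $D\mid E\mid r$. Then $Y_E\in\cJ$, and its covering entries between the levels $i$ and $i+1$ equal $\nu_i^{-1}E/\lcm(d_i,d_{i+1})$. Moreover $\B_{(E;\m)}=Y_EU$, where $U\in\cI$ has diagonal entries $\nu_i$ at level $i$. In particular $\B_{(E;\m)}\Gamma(v)=Y_E\Gamma(v)$ over $\Zp$.
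\end{lemma}
\begin{proof}
We have $(1-t^{d_i})\langle i,g\rangle=\epsilon_i^{-1}\langle i+1,g\rangle$, which is a combination of elements $\langle i+1,g'\rangle$ with $g'\equiv g\pmod{d_i}$. By downward induction on $i$ it follows that $\langle i,g\rangle\in v+\Gamma(<v)$ for $v=(i,g\bmod d_i)$, and that $Y_E\in\cJ$. Next,
\[Y_E\langle i,g\rangle=\epsilon_i^{-1}(1+t^{d_i}+\dots+t^{E-d_i})\langle i+1,g\rangle.\]
Modulo $1-t^{d_{i+1}}$, the sum in brackets is invariant under $t^{d_i}$, so $\epsilon_i$ acts on it as $\nu_i$. This gives the covering entries.

In $\Gamma(v)/Y_E\Gamma(v)$ the elements $\langle j,g\rangle$ depend only on $g$ modulo $E$, and they satisfy \eqref{rel}. Hence $\B_{(E;\m)}v\in Y_E\Gamma(v)$. Comparing covering entries gives the diagonal of $U$ at the levels $i<n$. At level $n$ both matrices vanish, and we choose $Uv=\nu_nv$.
\end{proof}

\begin{lemma}\label{divisible}
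Let $E$ be a common multiple of $d_i,\dots,d_j$, and suppose that $\sum_{h=i}^jp^{b_h}\le s\,p^{v_p(E)}$. Then $Y_E^s$ is divisible by $p$ on $S_i/S_{j+1}$.
\end{lemma}
\begin{proof}
Let $E_0$ be the part of $E$ prime to $p$. Modulo $p$, the polynomial $1-t^{d_h}$ divides $(1-t^{E_0})^{p^{b_h}}$, and $1-t^E=(1-t^{E_0})^{p^{v_p(E)}}$.
\end{proof}

\section{The general case}

This section first shows that in low dimensions only the residues of the weights modulo $D$ matter. We then find two kinds of invariants, and these turn out to give the converse that we need. With $Y=Y_E$ and $N=r/E$, the basic identity is
\begin{equation}\label{binomial}
Y_r=\sum_{j\ge1}(-1)^{j-1}\binom NjY^j=N\sum_{j\ge1}(-1)^{j-1}\binom{N-1}{j-1}\frac{Y^j}j .
\end{equation}

\begin{proposition}\label{reduction}
Let $\m,\m'$ have the same type, and let $\m\equiv\m'\pmod D$. Then $\B\sim_p\B'$ in each of the following cases.
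\begin{enumerate}
\item[(a)] $\m\equiv\m'\pmod E$ for some $E$ with $D\mid E\mid r$ and $p\nmid r/E$.
\item[(b)] $w_p\le(p-1)p^b+\max(p^{b_1},p^{b_n})$.
\item[(c)] $w_p\le p^{b+1}$, and $b_2=b$ or $b_{n-1}=b$.
\item[(d)] $p=2$ and $4\nmid r$.
\end{enumerate}
\end{proposition}
\begin{proof}
Case (d) follows from (a), with $E=2D$ if $r/D$ is even and $E=D$ otherwise. In the cases (b) and (c) put $E=D$. It suffices to show that
\begin{equation}\label{goal}
Y_r\in NY(1+\cJ).
\end{equation}
Indeed, Lemma \ref{model} then gives $\B\Gamma(v)=N\B_{(E;\m)}\Gamma(v)$, and likewise for $\m'$. Since $\B_{(E;\m)}=\B_{(E;\m')}$, Lemma \ref{lattice} applies with $V=1$.

In case (a), $N$ is a unit, and \eqref{goal} follows from the first sum in \eqref{binomial}. In the other two cases we will show that $Y^p=pYA$ with $A\in\cJ$. Then $Y^{1+s(p-1)}=p^sYA^s$ for all $s$. As $j\ge1+v_p(j)(p-1)$, we get $Y^j/j\in Y\cJ$ for $j\ge2$, and \eqref{goal} follows from the second sum.

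In case (b) we may assume, by reversal, that $\sum_{i<n}p^{b_i}\le(p-1)p^b$. Then $\Pi_{<n}Y^{p-1}$ is divisible by $p$ by Lemma \ref{divisible}, and $Y^p=Y\Pi_{<n}Y^{p-1}$.

In case (c) we may assume that $b_{n-1}=b$. Write
\[Y^p=Y\Pi_{<n-1}Y^{p-1}+Y\Pi_{n-1}Y^{p-1}.\]
By Lemma \ref{divisible}, both $Y^p$ and $\Pi_{<n-1}Y^{p-1}$ are divisible by $p$. So the first term lies in $pY\cJ$, and the second is divisible by $p$. For $u$ at level $n-1$, the vector $Yu$ is a unit times the sum of the points covered by $u$, because $b_{n-1}=b$. For two such $u$, these sets of points are equal or disjoint. Therefore, if $z$ is supported at level $n-1$ and $Yz$ is divisible by $p$, then $Yz=pYz'$ with the support of $z'$ contained in that of $z$. Applied to each column, this shows that the second term lies in $pY\cJ$ too.
\end{proof}

Combining the proposition with Lemma \ref{basic}(1),(2) gives the following, for every type.

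\begin{corollary}\label{residues}
Suppose that every prime dividing $r/D$ satisfies (b), (c) or (d). Let $\m,\m'$ have type $\dd$, and let $a$ be a unit modulo $r$ with $m_i'\equiv am_i\pmod D$ for all inner $i$. Then $\m$ and $\m'$ are equivalent, and their lens spaces are isomorphic.
\end{corollary}

Our first invariant is read off from the corner of $\B$, as is the invariant for unit weights in \cite[Section 3]{JKR}.

\begin{theorem}\label{window}
Let $p$ be an odd prime dividing $r/D$. Suppose that $n=p+1$ and that at most one index is low. Then $\prod_{1<h<n}m_h/d_h$ modulo $p$ is an invariant of equivalence.
\end{theorem}
\begin{proof}
Take $E=D$ and $\kappa=v_p(N)\ge1$. We have $Y^{p+1}=0$, and $p^\kappa$ divides $\binom Nj$ for $1\le j<p$. So \eqref{binomial} and Lemma \ref{model} give
\[\B\equiv\binom Np\nu_1Y^p\pmod{p^\kappa},\qquad\text{where }v_p\binom Np=\kappa-1.\]
The matrix $Y^p$ maps level $1$ to level $n$, and it is the product of the blocks between consecutive levels. The $h$th block is $\nu_h^{-1}D/d_h$ times averaging over the translations by multiples of $d_h$. Hence every entry of $Y^p$ at a comparable pair from the levels $1$ and $n$ equals
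\[\gamma\prod_{h<n}\nu_h^{-1},\qquad\gamma=\frac{\gcd(d_1,\dots,d_n)}{d_n}\prod_{h<n}\frac D{d_h}.\]
Here $v_p(\gamma)=\sum_{h\le n}(b-b_h)-(b-\min_hb_h)=0$, since at most one index is low.

Modulo $p^\kappa$, both $\B$ and $\B'$ are thus supported in this corner block, on which multiplication by unipotent matrices acts trivially. An equivalence therefore gives $\B\equiv\sigma^{-1}\B'\sigma\pmod{p^\kappa}$, and the claim follows.
\end{proof}

The second invariant has no counterpart for unit weights. It comes from the fact that an equivalence can permute the points of a level only in very restricted ways.

Suppose that $\m$ and $\m'$ are equivalent by means of $\sigma$, $U$ and $V$. Then $\sigma V$ induces isomorphisms $\phi_W\colon K(W)\to K'(\sigma W)$ that are compatible with inclusions of down-sets. Since $U$ is unipotent, $\phi_W(\rho_v)=\rho'_{\sigma v}$ whenever $W$ contains all $u<v$.

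Write $K_i$ and $\phi_i$ when $W$ consists of the levels $\ge i$, and let $R=\Z[t]/(t^r-1)$. Sending $[i,g]$ to $t^g$ identifies $K_i$ with $R/(x_i\cdots x_n)$. The natural map $K_{i+1}\to K_i$ becomes multiplication by $x_i$, and $\rho_{(i,g)}\in K_{i+1}$ becomes $\Sigma_it^g$, where $\Sigma_i=1+t^{d_i}+\dots+t^{r-d_i}$. If $\varepsilon$ denotes evaluation at $t=1$, then
\begin{equation}\label{phi}
\phi_i(x_iz)=x_i'\phi_{i+1}(z),\qquad\varepsilon\phi_i=\varepsilon.
\end{equation}
For $i<n$ there is also a homomorphism $\lambda\colon K_i\to\Z/r$ with $\lambda(t^g)=g$, and it satisfies $\lambda(x_iz)=-m_i\varepsilon(z)$. Finally, let $\pi\colon K_i\to\overline K_i$ be reduction modulo $t^{p^k}-1$. Then $\lambda$ modulo $p^k$ factors through $\pi$, and $\pi(\Sigma_it^g)$ depends only on $g$ modulo $p^{b_i}$.

Now let $l$ be an index that is not low, and write $\sigma(l,g)=(l,\sigma_lg)$. Define $f_l\colon\Z\to\Z/p^b$ by $f_l(g)=\sigma_lg\bmod p^b$. We say that $f_l$ \emph{transports} the index $i$ if
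\[f_l(g+m_i)=f_l(g)+m_i'\qquad\text{for all }g.\]

\begin{lemma}\label{transport}
The map $f_l$ transports an inner index $i$ if $|i-l|\le2$, or if $p\nmid m_h$ for all $h$ strictly between $l$ and $i$.
\end{lemma}
\begin{proof}
The case $i=l$ is trivial, and by reversal we may assume that $i>l$. For $j>l$ consider the statement
\[(\mathrm P_j)\qquad\pi\phi_j(\Sigma_lt^g)=\pi(\Sigma_lt^{\sigma_lg})\quad\text{for all }g.\]
For $j=l+1$ it holds even without $\pi$. Suppose that $(\mathrm P_j)$ holds and $j<n$. By \eqref{phi},
\begin{equation}\label{step}
\phi_j(\Sigma_lt^g)-\phi_j(\Sigma_lt^{g+m_j})=x_j'\phi_{j+1}(\Sigma_lt^g).
\end{equation}
Applying $\lambda$ gives $\frac r{d_l}\big(\sigma_l(g+m_j)-\sigma_lg-m_j'\big)\equiv0\pmod{p^k}$, which says that $f_l$ transports $j$. For $j=l+1$ this congruence holds modulo $r$, so that
\begin{equation}\label{exact}
\sigma_l(g+m_{l+1})=\sigma_lg+m'_{l+1}\quad\text{in }\Z/d_l.
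\end{equation}
It remains to deduce $(\mathrm P_{j+1})$ when $p\nmid m_j$ and when $j=l+1$.

Let $p\nmid m_j$. As $f_l$ transports $j$, \eqref{step} shows that the difference of the two sides of $(\mathrm P_{j+1})$ lies in the kernel of $x_j'\colon\overline K{}'_{j+1}\to\overline K{}'_j$. This kernel consists of the integer multiples of $1+t+\dots+t^{p^k-1}$. The difference is killed by $\varepsilon$, so it is zero.

Let $j=l+1$. The points $v=(l,g)$ and $v^+=(l,g+m_{l+1})$ have the same set $W$ of points below them. In $K(W)$, the relations \eqref{rel} give $\rho_v-\rho_{v^+}=\sum_{h}[l+2,h]$, summed over $h\equiv g\pmod{d_l}$. By \eqref{exact}, the corresponding identity holds for $\rho'_{\sigma v}-\rho'_{\sigma v^+}$. Let $W_1$ be $W$ with level $l+1$ removed. The kernel of $K'(\sigma W_1)\to K'(\sigma W)$ is generated by the $\rho'_u$ with $u$ covered by $\sigma v$. Passing from $K'(\sigma W_1)$ to $K'_{l+2}$, we obtain
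\[\phi_{l+2}(\Sigma_lt^g)=\Sigma_lt^{\sigma_lg}+\sum_uc_u\rho_u'\]
with integers $c_u$. Applying $\varepsilon$ gives $\sum_uc_u=0$. Since $b_{l+1}\le b_l$, all these $u$ have second coordinate congruent to $\sigma_lg$ modulo $p^{b_{l+1}}$. So $\pi(\rho'_u)$ does not depend on $u$, and $(\mathrm P_{l+2})$ follows.
\end{proof}

\begin{lemma}\label{slope}
If $l$ and $l+1$ are not low, then $f_l=f_{l+1}$. If $f_l$ transports every index in a set $T$, then there is an integer $a$ with $m_i'\equiv am_i\pmod{p^b}$ for all $i\in T$.
\end{lemma}
\begin{proof}
The first claim holds because $\sigma$ preserves the relation $(l+1,g)\le(l,g)$. For the second, suppose that $\sum_{i\in T}\alpha_im_i\equiv0\pmod{p^b}$. Multiplying by $r/p^k$ gives a period of $f_l$, whence $\sum_{i\in T}\alpha_im_i'\equiv0\pmod{p^b}$. So $m_i\mapsto m_i'$ defines a homomorphism from a subgroup of $\Z/p^b$ to $\Z/p^b$, and every such homomorphism is multiplication by an integer.
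\end{proof}

We can now decide uniqueness when $4\nmid r$. The conditions on an odd prime $p\mid r$ are the following.
\begin{enumerate}
\item[(F1)] At most one inner index is low.
\item[(F2)] Either $b=k$ or $w_p\le p^{b+1}$.
\end{enumerate}

\begin{theorem}\label{general}
If all weight vectors of type $\dd$ are equivalent, then every odd prime $p\mid r$ satisfies (F1) and (F2). The converse holds when $4\nmid r$.
\end{theorem}
\begin{proof}
Suppose that (F1) fails. We claim that some $f_l$ always transports two low inner indices $i\ne j$, which depend only on the type. If two low inner indices are adjacent, take the maximal run of low indices containing them. It borders on an index $l$ that is not low, and we take the two members of the run nearest to $l$; these are inner. Otherwise, take two low inner indices with no low index between them. In both cases Lemmas \ref{transport} and \ref{slope} prove the claim. Let $\m'$ arise from $\m$ by changing the sign of $m_i$. An equivalence would give an integer $a$ with $a\equiv-1$ and $a\equiv1\pmod p$, which is impossible.

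Suppose next that (F1) holds and (F2) fails. There are at most three low indices, and they contribute at most $3p^{b-1}\le p^b$ to $w_p$. As $w_p>p^{b+1}$, we have $n\ge p+1$, and at least $p$ indices are not low. The first $p$ of these are interrupted by at most one low index. So there are $p+1$ consecutive indices of which at most one is low. By Lemma \ref{basic}(3) and Theorem \ref{window}, changing the sign of the second of these weights gives an inequivalent vector.

For the converse, the case $n\le3$ follows from Lemma \ref{basic}(1),(2). Let $n\ge4$, and let $\m,\m'$ have type $\dd$. By (F1) and the Chinese remainder theorem, there is a unit $a$ with $m_i'\equiv am_i\pmod D$ for all inner $i$. Also by (F1), at each odd prime one of the indices $2$ and $n-1$ is not low. So the odd primes dividing $r/D$ satisfy (c), the prime $2$ satisfies (d), and Corollary \ref{residues} applies.
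\end{proof}

The same tools give a classification. The hypothesis on the $d_i$ in the next theorem holds whenever $D$ is squarefree, and also when only one weight is not a unit.

\begin{theorem}\label{classification}
Let $d_1=1$ and $\gcd(d_i,D/d_i)=1$ for all $i$. If $\m,\m'$ of type $\dd$ define isomorphic lens spaces, then there is a unit $a$ modulo $r$ such that
\[m_i'\equiv am_i\pmod D\qquad\text{for }1<i<n.\]
The converse holds if every prime dividing $r/D$ satisfies (b), (c) or (d) of Proposition \ref{reduction}. For squarefree $r$, the converse holds if and only if $n\le p$ for every odd prime $p\mid r/D$.
\end{theorem}
\begin{proof}
Fix a prime $p\mid D$. Every $b_i$ is $0$ or $b$, so the indices split into alternating runs of low and of non-low indices. By Lemmas \ref{transport} and \ref{slope}, each non-low run has a single map $f_l$, and this map transports all inner indices in the adjacent low runs. It thus provides a multiplier modulo $p^b$ for these indices. Two successive non-low runs share a low run of inner indices, whose weights are units modulo $p$, so their multipliers agree. This gives one multiplier for all low inner indices, and we may take it prime to $p$. The other weights vanish modulo $p^b$. The Chinese remainder theorem now yields $a$.

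The converse is Corollary \ref{residues}. If $r$ is squarefree and $p\mid r/D$, then (b) reads $n\le p$. If such a $p$ is odd and $n>p$, change the sign of $m_2$ modulo $p$ only. This preserves the residues modulo $D$, but changes the algebra by Theorem \ref{window}.
\end{proof}

\section{The case of multiples of four}

In this section $4\mid r$, all $d_i$ are odd, and $p=2$. The extra ingredient is that, for $n\le5$, the prime $2$ does not see the weights next to the two ends.

\begin{lemma}\label{five}
Let $n\in\{4,5\}$. Suppose that $\m,\m'$ have the same type, are congruent modulo $D$, and differ only at the index $n-1$, or only at the index $2$. Then $\B\sim_2\B'$.
\end{lemma}
\begin{proof}
By reversal we may assume that they differ at $n-1$. Put $y=Y_D$, $F=Y_r$ and $N=r/D$, so that
\[F=Ny-\binom N2y^2+\binom N3y^3-\binom N4y^4.\]
The two bases of $S$ agree outside level $n$. At level $n$ they differ by the factor $\epsilon'_{n-1}/\epsilon_{n-1}$, acting on $\Z_{(2)}[t]/(1-t^{d_n})$. Let $\Theta$ be averaging over the powers of $t^{d_{n-1}}$ on this ring, and let $\mu=\nu_{n-1}/\nu'_{n-1}$. Evaluating at the $d_n$th roots of unity shows that $\epsilon_{n-1}/\epsilon'_{n-1}=1+(\mu-1)\Theta$. So the matrix of $1-t^r$ in the second basis is
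\[F'=F+(\mu-1)\Theta\Pi_nF.\]
Now $\mu-1$ is even. Up to units, $\binom N2$ and $\binom N4$ are $N/2$ and $N/4$, while $N$ divides $\binom N3$. Also $\Theta\Pi_ny^4=y^4$. Hence
\[F'-F=N\Theta\Pi_nZ+c\binom N2y^4\qquad\text{with }Z\in\cJ,\ c\in\Z_{(2)}.\]
If $u$ at level $n-1$ covers $u_0$, then $Fu$ is a unit times $N\Theta u_0$. So $N\Theta\Pi_nZ=FA$ for some $A\in\cI$ with image in level $n-1$. For $n=4$ we have $y^4=0$, and so $F'=F(1+A)$.

For $n=5$, put $C=y\Pi_3y\Pi_2$ and $A_1=\Pi_3y^2$. Then
\[CF=Ny\Pi_3y^2,\qquad FA_1=Ny\Pi_3y^2-\binom N2y^4.\]
As $CF$ vanishes outside level $1$, we have $CFA=CFA_1=0$. Therefore
\[F'=(1+cC)F(1+A-cA_1).\]
In both cases, Lemmas \ref{model} and \ref{lattice} give $\B\sim_2\B'$.
\end{proof}

\begin{theorem}\label{four}
Let $4\mid r$ and let all $d_i$ be odd. All weight vectors of type $\dd$ are equivalent if and only if $n\le5$ and every odd prime $p\mid r$ satisfies (F1) and (F2).
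\end{theorem}
\begin{proof}
Suppose that the conditions hold; as before we may assume $n\ge4$. By (F1) and Lemma \ref{basic}(1),(2), we can arrange that $\m\equiv\m'\pmod D$, that $m_3\equiv m_3'\pmod{2^k}$, and that the first and last weights agree. At the odd primes, Proposition \ref{reduction}(a) or (c) applies. At the prime $2$, Lemma \ref{five} lets us replace $m_2$ by $m_2'$, and for $n=5$ also $m_4$ by $m_4'$. The vectors are then congruent modulo $2^kD$, and Proposition \ref{reduction}(a) applies.

Conversely, (F1) and (F2) are necessary by Theorem \ref{general}. By \cite[Section 4]{JKR}, there are two inequivalent vectors of six odd weights for the order $2^k$. They lift to vectors of any odd type. By Lemma \ref{basic}(3), it therefore suffices to show that an equivalence for the order $r$ gives one for the order $2^k$.

Over $\Z_{(2)}$, averaging over the subgroup of order $r/2^k$ defines a section $s$ of $\pi\colon K_i\to\overline K_i$ that commutes with $t$. The maps $\overline\phi_i=\pi\phi_is$ again satisfy \eqref{phi}. The groups $\overline K_i$ belong to the matrix $\overline\B=\B_{(2^k;\m)}$, whose poset is a chain $v_1>\dots>v_n$. Choose $Vv_i\in v_i+\Gamma(<v_i)$ representing $\overline\phi_i(1)$. By \eqref{phi}, $V$ induces every $\overline\phi_i$, so $V\overline\B v_i\in\overline\B{}'\Gamma(v_i)$. Thus $\overline\B\sim_2\overline\B{}'$. At the odd primes we use Proposition \ref{reduction}(a) with $E=1$.
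\end{proof}

\section{The case of linearly ordered ideals}

We now assume that $d_n\mid\dots\mid d_1$, and restrict all matrices to the chain $P^0=\{v_1>\dots>v_n\}$. Its only automorphism is the identity. The relevant condition on an odd prime $p\mid r$ is the following.
\begin{enumerate}
\item[(L)] $\sum_{h>i}p^{b_h}\le(p-1)p^{b_i}$ for every $i$ with $b_i<k$.
\end{enumerate}

\begin{theorem}\label{chain}
Suppose that $4\nmid r$ or that all $d_i$ are odd. Then $\varphi_r(\dd)=1$ if and only if every odd prime $p\mid r$ satisfies (L), and $n\le5$ in case $4\mid r$.
\end{theorem}
\begin{proof}
Fix a prime $p$ and put $\overline\B=\B_{(p^k;\m)}$. Reducing $g$ modulo $p^k$ preserves the relations \eqref{rel}, so $\B v_i\in\overline\B\Gamma(v_i)$. The covering entries of the two matrices differ by units of $\Zp$. Hence $\B\Gamma(v_i)=\overline\B\Gamma(v_i)$ over $\Zp$, and $\B\sim_p\B'$ if and only if $\overline\B\sim_p\overline\B{}'$. We may therefore treat one prime at a time and assume that $r=p^k$. For $r\le2$ the type determines the weights, and for $4\mid r$ we use Theorem \ref{four}. So let $p$ be odd.

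Put $e_i=r/d_i$ and $z_i=Y_{d_i}$. Then
\begin{equation}\label{column}
Y_rv_i=e_i\sum_{s\ge1}(-1)^{s-1}\binom{e_i-1}{s-1}\frac{z_i^{s-1}}s\,(z_iv_i),\qquad z_iv_i\in S_{i+1}.
\end{equation}
If the inequality in (L) holds for $i$, then $z_i^{p-1}$ is divisible by $p$ on $S_{i+1}$ by Lemma \ref{divisible}. So every $z_i^{s-1}/s$ is integral there, and $e_i$ divides $Y_rv_i$. If $b_i=k$, then $e_i=1$ and the same is true.

Suppose that (L) holds. Then $Vv_1=v_1$ and $Vv_{i+1}=\nu_iY_rv_i/e_i$ define a unipotent matrix. By Lemmas \ref{model} and \ref{lattice}, $\B$ is $\sim_p$-equivalent to the matrix $v_i\mapsto e_iv_{i+1}$, which depends only on the type.

Suppose that (L) fails. Take the largest $i$ for which it fails, and the least $j$ with $\sum_{i<h\le j}p^{b_h}>(p-1)p^{b_i}$. Restricting to the levels $i,\dots,j$, we may assume that $i=1$ and $j=n$. All the powers involved are multiples of $p^{b_n}$, so
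\[\sum_{1<h<n}p^{b_h}=(p-1)p^{b_1}.\]
For $h>1$, the vector $Y_rv_h$ is divisible by $e_h$, and hence by $e_1$. By Lemma \ref{divisible}, $z_1^p$ is divisible by $p$ on $S_2$. Since $\lfloor(s-1)/p\rfloor\ge v_p(s)$ for $s\ne p$, only the term $s=p$ of \eqref{column} survives modulo $e_1$ when $i=1$. Modulo $p$ we have
\[v_n=x_1\cdots x_{n-1}\equiv\nu_1\cdots\nu_{n-1}(1-t)^{p^{b_1+1}}\equiv\nu_1\cdots\nu_{n-1}\,z_1^pv_1.\]
So modulo $e_1$, the only nonzero entry of $\B$ is its corner entry $\binom{e_1}p(\nu_2\cdots\nu_{n-1})^{-1}$. This entry is invariant modulo $e_1$, and $v_p\binom{e_1}p=v_p(e_1)-1$. Changing the sign of $m_2$ therefore changes the class of $\B$.
\end{proof}

\section{Concluding remarks}

Proposition \ref{dictionary} translates Theorems \ref{general}, \ref{four} and \ref{chain} into the main result.

\begin{theorem}\label{main}
Let $d_1,\dots,d_n$ be divisors of $r$, and suppose that $4\nmid r$ or that all $d_i$ are odd.
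\begin{enumerate}
\item If $d_1=1$, then $\varphi_r(\dd)=1$ if and only if every odd prime $p\mid r$ satisfies (F1) and (F2), and $n\le5$ in case $4\mid r$.
\item For arbitrary $d_1$, the same conditions hold if and only if all crossed products $C(S_q^{2n-1})\rtimes\Z/r$ of type $\dd$ are stably isomorphic.
\item If $d_n\mid\dots\mid d_1$, then $\varphi_r(\dd)=1$ if and only if every odd prime $p\mid r$ satisfies (L), and $n\le5$ in case $4\mid r$.
\end{enumerate}
\end{theorem}

Non-units can move the threshold of \cite{JKR} in either direction. For $r=9$, unit weights give several algebras as soon as $n=4$, whereas the type $(1,3,3,1,1)$ gives only one. For a prime $r=p\ge5$, four unit weights give one algebra, whereas the type $(1,1,1,p)$ gives $p-1$ by Theorem \ref{classification}.

For prime order we obtain a classification with no hypothesis on the weights or the dimension. Let $\iota(\m)$ be the least $i<n$ with $p\nmid m_i$, or $n$ if there is none.

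\begin{corollary}
Let $p$ be prime. Then $C(L_q(p;\m))\cong C(L_q(p;\m'))$ if and only if $\iota(\m)=\iota(\m')=\iota$ and, in case $\iota<n$, the vectors have the same type and satisfy the following.
\begin{enumerate}
\item If $p\mid m_i$ for some $i>\iota$, then $(m_i)_{\iota<i<n}$ and $(m_i')_{\iota<i<n}$ differ by a nonzero scalar modulo $p$.
\item Otherwise, corresponding products of $p-1$ consecutive entries of these two vectors agree modulo $p$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first $\iota$ levels of $P^0$ consist of single points $v_i$, and $\B v_i=v_{i+1}$ for $i<\iota$. If $\iota<n$, the covering entries below $v_\iota$ add up to $p$. So $\iota$ is an invariant, and for $\iota=n$ it determines $\B$. For $\iota<n$, an equivalence on $P^0$ restricts to the levels $\ge\iota$. Conversely, an equivalence on these levels can be changed so that $Vv_\iota=v_\iota$, because $v_\iota$ occurs in none of their columns, and it then extends by the identity. We may thus assume $\iota=1$. The type is an invariant by Lemma \ref{basic}(5), and case (1) is Theorem \ref{classification}.

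Case (2), which is the prime case of a conjecture in \cite{JKR}, is trivial for $p=2$. For odd $p$, necessity follows from Theorem \ref{window}. For sufficiency we only need $\B\sim_p\B'$, by Proposition \ref{reduction}(a). Here $S=\Zp[t]/(1-t)^n$, and both $\B\Gamma(v_i)$ and $\B'\Gamma(v_i)$ correspond to $(1-t^p)S_i$. The numbers $u_i=\prod_{h<i}m_h'/m_h$ with $2\le i\le n$ have period $p-1$ modulo $p$. So there are integers $c_a$ with $\sum_{a=1}^{p-1}c_aa^{i-1}\equiv u_i\pmod p$ for these $i$.

The operator $f(t)\mapsto\sum_ac_af(t^a)$ preserves all $S_i$ and all $(1-t^p)S_i$. Its matrix $V$ from the first basis to the second satisfies $V\B v_i\in\B'\Gamma(v_i)$, and its diagonal entries at the levels $i\ge2$ are congruent to $1$ modulo $p$. Set $Vv_1=v_1$, and subtract from $Vv_i$ a suitable multiple of $\B'v_{i-1}=pv_i+\cdots$ for $i\ge2$. This makes $V$ unipotent and preserves the inclusions, so Lemma \ref{lattice} applies.
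\end{proof}

We have not found a criterion for $\varphi_r(\dd)=1$ that covers all types. Two cases remain open. The first is that of lens spaces with $d_1>1$ and $P^0$ not a chain. There the conditions of Theorem \ref{main}(1) are still sufficient, under the same hypothesis at the prime $2$, because the equivalences we constructed restrict to $P^0$. The second is that of $4\mid r$ with some even weight. There (F1) and (F2) are still necessary for free actions and Corollary \ref{residues} still applies, but the exact condition at the prime $2$ is not determined.

\end{document}
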